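# Deciding EFX for Additive Chores Is NP-Complete

Claude

*Autonomous unpublished manuscript*

## Abstract

He and Tao (2026) showed that an envy-free up to any item (EFX) allocation of chores need not exist when costs are additive. We determine the complexity of recognising the instances that have one: the problem is NP-complete. Their counterexample has three cost values, four agents and two types of agents, and we prove hardness under each of these three restrictions. With three values, or with two types, the problem is strongly NP-complete. All the reductions use one construction, in which terrible chores and duplicated agents force certain bundles to have a controlled size while leaving their contents free.

## 1. Introduction

An *instance* consists of $n$ agents, a set $M$ of chores, and an additive cost function $c_i$ for each agent $i$, given by nonnegative integers $c_i(e)$. An *allocation* is a partition $(A_1,\dots,A_n)$ of $M$. Write $P-e$ for $P\setminus\{e\}$. The allocation is **EFX** if

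$$c_i(A_i-e)\le c_i(A_j)\qquad\text{for all agents } i,j \text{ and all } e\in A_i .$$

Agents with the same cost function have the same *type*. We study the following problem.

> **Chores-EFX.** Given an instance, does it have an EFX allocation?

### Previous results

*Existence.* EFX allocations exist in several cases:

- when $|M|\le 2n$, or when all but one of the agents rank the chores identically (Kobayashi, Mahara and Sakamoto [9]);
- when all costs lie in $\{0,1\}$ (Tao, Wu, Yu and Zhou [12]);
- for three agents and at most eight chores (Zhang [13]).

He and Tao [6] gave the first additive instances with no EFX allocation, for every $n\ge4$. Before their result, the answer to Chores-EFX might always have been "yes".

*Approximation.* An $\alpha$-EFX allocation allows a factor $\alpha$ on the right side of the EFX inequality. Factor $2$ is always attainable [4], factor $3+\varepsilon$ is attainable in polynomial time [10, 11], and factors below $11/10$ are not always attainable [11].

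*Complexity.* Hardness is known for neighbouring problems.

- Hosseini, Mammadov and Wąs [7] proved that EFX existence is NP-complete for *mixtures of goods and chores* with lexicographic preferences. Their reduction uses an unbounded number of agents. It also needs goods, since lexicographic chores-only instances always have EFX allocations [8].
- Christoforidis and Santorinaios [2] proved NP-completeness for chores with *non-additive* costs.
- For additive chores, the existence of a *pairwise maximin share* allocation is NP-hard (Bei et al. [1], building on [7]). The existence of a *maximin share* allocation is $\Delta_2^P$-complete (Gupta and Seetharaman [5]).

None of these theorems covers EFX for additive chores. To my knowledge, no hardness result for Chores-EFX was known.

### New result

**Theorem 1.** *Chores-EFX is NP-complete, even when all costs are positive. More precisely:*

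**(a)** *It is strongly NP-complete when the cost matrix has only three distinct entries.*

**(b)** *It is NP-complete for every fixed number $n\ge4$ of agents.*

**(c)** *It is strongly NP-complete with two types of agents. With two types it is NP-complete already for five agents.*

Three values, four agents and two types are the smallest parameters for which a no-instance is known. Since the costs are positive, the theorem also holds for the variant of EFX in which only chores of positive cost may be removed. Membership in NP is immediate, so we prove only hardness.

### Ideas and credit

The strategy comes from [7]. There, duplicated agents and terrible chores force some agent to hold no chores. That bundle limits what everyone else can carry, and a counting argument shows that all chores fit only if a covering problem is solvable.

To work without goods we use the device of He and Tao [6]. There are $n-1$ very costly chores, and agents disagree about how to fill the gap left in the remaining bundle.

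The new step turns their obstruction into a gadget. We force some agents to hold one terrible chore and exactly $d$ further chores, where $d$ is at most a prescribed budget. The choice of these $d$ chores is free, and it determines how much the other agents can carry. This choice can encode a set cover or a partition of numbers.

## 2. A rigidity lemma

Let $s$ and $Q$ be positive integers, and put $T=(2s+1)Q$. Consider instances of the following form.

- There are $n-1$ **terrible** chores, each costing $T$ to every agent. All other chores are **ordinary**.
- Each agent $i$ has a set $X_i$ of ordinary chores that are **heavy** for her. Each costs her $2Q$.
- The other ordinary chores are **light** for her. They have positive costs, and their *total* cost to her is less than $Q$.

We assume three conditions.

**(F1)** Every agent $i$ has a *partner*, meaning an agent $p\neq i$ with $X_p=X_i$.

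**(F2)** $s+n-1\le |X_i|\le 2s+1$ for every $i$.

**(F3)** For every agent $i$ there is an agent $\ell$ with $|X_i\cap X_\ell|\le s$.

A terrible chore costs as much as $s+\frac12$ heavy chores. Hence every set $P$ of ordinary chores satisfies

$$c_i(P)<T\ \text{ if } |P\cap X_i|\le s,\qquad c_i(P)\ge T+Q\ \text{ if } |P\cap X_i|\ge s+1. \tag{1}$$

Given an allocation, let $R_i$ be the set of ordinary chores in $A_i$.

**Lemma 2.** *In every EFX allocation of such an instance, one agent $f$ holds no terrible chore and every other agent holds exactly one. Moreover, with $d=|A_f\cap X_f|-s$:*

1. *$d\ge1$;*
2. *$|R_i\cap X_f|\ge d$ for every $i\ne f$;*
3. *every partner $p$ of $f$ has $R_p\subseteq X_f$ and $|R_p|=d$.*

**Proof.**

*Step 1: nobody holds two terrible chores.* Suppose agent $i$ does. Then at least two agents hold none. Since $|X_i|\le2s+1$, one of them holds at most $s$ chores of $X_i$. By (1), that bundle costs $i$ less than $T$. But $A_i$ still costs at least $T$ after one terrible chore is removed, contradicting EFX.

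So exactly one agent $f$ holds no terrible chore.

*Step 2: $R_i\neq\emptyset$ for every $i\ne f$.* Suppose some $z\ne f$ has $R_z=\emptyset$. Then $A_z$ costs exactly $T$ to everyone. Every $i\ne f$ must have $|R_i|\le1$, since otherwise removing one ordinary chore leaves her with cost above $T$. Thus at most $n-2$ ordinary chores lie outside $A_f$.

By (F2), $A_f$ therefore contains at least $s+1$ chores of $X_f$. Take $\ell$ from (F3) for $f$. Then $|X_\ell\setminus X_f|\ge n-1$, so $A_f$ also contains a chore $e$ that is light for $f$. By (1), $c_f(A_f-e)>T=c_f(A_z)$, a contradiction.

*Step 3: $d\ge1$, and $A_f$ contains a chore that is light for $f$.* By Step 2, each $i\ne f$ can remove an ordinary chore and keep her terrible one. EFX gives $c_i(A_f)\ge T$, so (1) yields

$$|A_f\cap X_i|\ge s+1 .$$

Applying this to a partner of $f$ gives $d\ge1$. Applying it to $\ell$, which differs from $f$ because $|X_f|>s$, shows that $A_f$ contains a chore of $X_\ell\setminus X_f$.

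*Step 4: claim 2.* Removing that light chore leaves $f$ with cost at least $2(s+d)Q$. If $|R_i\cap X_f|\le d-1$ for some $i\neq f$, then

$$c_f(A_i)<T+2(d-1)Q+Q=2(s+d)Q,$$

contradicting EFX.

*Step 5: claim 3.* Let $p$ be a partner of $f$. Then

$$c_p(A_f)<2(s+d)Q+Q=T+2dQ .$$

By Step 4, $A_p$ contains a terrible chore and $d$ chores of $X_p=X_f$. Together these cost her $T+2dQ$. If $A_p$ contained any further chore, removing it would violate EFX towards $f$. ∎

## 3. The frame

Each reduction specifies the following data:

- integers $k,t\ge1$ and a set $W$ of $w\ge2$ **workers**, from which we set $n=k+1+w$;
- a set $E$ of **special** chores;
- for each worker $i$, a set $Y_i\subseteq E$ with $|Y_i|\le n-2$, such that some other worker has the same set;
- for each worker $i$, a positive integer cost for every chore of $E\setminus Y_i$, and a positive integer *filler cost*.

From these data we build an instance, called the **frame**. Put $s=|E|+n(t+1)$.

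**Agents.** The agents are the workers and $k+1$ identical **anchors**.

**Chores.** There are $n-1$ terrible chores. The ordinary chores form two disjoint sets $Y$ and $Z$. The set $Y$ consists of $E$ and $2n(t+1)-1$ **fillers**. The set $Z$ consists of $s+n-1$ new chores in a fixed order. Thus

$$|Y|=s+n(t+1)-1,\qquad |Z|=s+n-1 .$$

**Costs.**

- An anchor's heavy set is $Y$.
- Worker $i$'s heavy set is $X_i=Y_i\cup Z_i$, where $Z_i$ consists of the first $s+n-1-|Y_i|$ chores of $Z$.
- A worker's light chores in $Y$ have the specified costs.
- A chore of $Z$ costs $1$ to every agent for whom it is light.

Let $Q$ be one more than the largest total light cost of any agent. Heavy chores cost $2Q$, and terrible chores cost $T=(2s+1)Q$.

Condition (F1) holds by construction. For (F2), workers have $|X_i|=s+n-1$, and $s+n-1\le|Y|\le2s-1$. For (F3), the heavy sets of an anchor and of worker $i$ meet in $Y_i$, and $|Y_i|\le|E|\le s$. So Lemma 2 applies.

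The frame has a number of chores polynomial in $n,t,|E|$. Its costs are polynomially bounded in these quantities and the largest specified cost.

**Lemma 3 (necessity).** *Suppose the frame has an EFX allocation. Then there are an integer $d$ with $1\le d\le t$, a set $D\subseteq Y$ of size $d$, and nonempty sets $R_i$ $(i\in W)$ of ordinary chores, all pairwise disjoint, with the following properties.*

**(N1)** *For all $i,j\in W$ and $e\in R_i$, we have $c_i(R_i-e)\le c_i(D)$ and $c_i(R_i-e)\le c_i(R_j)$.*

**(N2)** *The surpluses $\sigma_i=|R_i|-d-1$ satisfy $\sum_{i\in W}\sigma_i\ge k+n(t-d)$.*

**(N3)** *If $Y_i=\emptyset$, then $R_i\subseteq Y$.*

**Proof.** Take $f$, $d$ and the sets $R_i$ from Lemma 2. Its claims 1 and 2 give

$$|X_f|\ge(s+d)+(n-1)d=s+nd\ge s+n .$$

A worker has only $s+n-1$ heavy chores, so $f$ is an anchor and $X_f=Y$. The inequality $s+nd\le|Y|$ gives $d\le t$.

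Each of the other $k$ anchors holds a terrible chore and exactly $d$ further chores, all from $Y$. Let $D$ be the ordinary part of one such bundle. Each worker holds a terrible chore and at least $d\ge1$ chores of $Y$. Cancelling $T$ in the EFX inequalities gives (N1).

Together the workers hold exactly $|Y|-(s+d)-kd$ chores of $Y$. Therefore

$$\sum_{i\in W}\sigma_i\ge n(t+1)-1-(k+1)d-w(d+1)=k+n(t-d),$$

which is (N2).

If $Y_i=\emptyset$, then all of $Y$ is light for $i$ and all of $Z$ is heavy for her. Suppose $R_i$ met $Z$. Removing a chore of $R_i\cap Y$ would leave cost at least $2Q>c_i(D)$, contradicting (N1). This proves (N3). ∎

**Lemma 4 (sufficiency).** *Suppose there are pairwise disjoint subsets $D_1,\dots,D_k$ and $R_i$ $(i\in W)$ of $Y$ with the following properties.*

**(S1)** *Every $D_h$ has size $t$. Exactly $k$ of the sets $R_i$ have size $t+2$, and the others have size $t+1$.*

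**(S2)** *All chores of $R_i$ are light for worker $i$.*

**(S3)** *For every worker $i$ and every $e\in R_i$, the cost $c_i(R_i-e)$ is at most $c_i(D_h)$ for all $h$, and at most $c_i(R_j)$ for all $j\in W$.*

*Then the frame has an EFX allocation.*

**Proof.** Give $D_1,\dots,D_k$ to $k$ different anchors, and give $R_i$ to worker $i$. Add one terrible chore to each of these $n-1$ bundles. The last anchor $f$ receives everything else.

The given sets contain $kt+w(t+1)+k=(n-1)(t+1)$ chores. So $A_f$ consists of $Z$ and $s+t$ chores of $Y$. Every other bundle costs an anchor at least $T+2tQ$.

*Agent $f$.* Her cost is less than $2(s+t)Q+Q=T+2tQ$, so she envies nobody.

*Another anchor.* Her cost is exactly $T+2tQ$, so she can envy only $f$. Each of her chores costs at least $2Q$. After any removal her cost is at most $(2(s+t)-1)Q$, which is less than her cost for $A_f$.

*Worker $i$.* By (S2), $c_i(A_i)<T+Q$. Since $Z_i\subseteq A_f$ and $|Z_i|\ge s+1$, inequality (1) shows that she does not envy $f$. All the other bundles contain a terrible chore. Removing her own terrible chore leaves her with cost less than $Q<T$. For the removal of a chore of $R_i$, add $T$ to both sides of (S3). ∎

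The sets in Lemma 4 have total size $(n-1)(t+1)$. There are therefore always enough fillers to pad them to the required sizes.

## 4. Three cost values: proof of Theorem 1(a)

We reduce from Set Cover [3]. The input is a nonempty universe $U$, subsets $S_1,\dots,S_q\subseteq U$, and an integer $t$ with $1\le t\le q$. The question is whether at most $t$ of the subsets cover $U$.

Use this $t$ and put $k=2|U|$. Let $E$ contain $k$ chores for each set $S_j$, called its *copies*. There are two kinds of workers.

- Each $u\in U$ has two **element workers**. Their set $Y_i$ consists of all copies of the sets that contain $u$.
- There are $kq+1$ **plain workers**, with $Y_i=\emptyset$.

All light costs are $1$. Each worker has a partner, and $|Y_i|\le kq\le n-2$, so the data are valid. The only costs in the frame are $1$, $2Q$ and $T$, and they are polynomially bounded.

**A cover gives an EFX allocation.** Fix a cover with at most $t$ sets. Let $D_h$ contain the $h$-th copy of each of them, padded with fillers to size $t$. Give $t+2$ fillers to each of the $k$ element workers, and $t+1$ fillers to each plain worker. Then (S1) and (S2) hold.

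After a removal, a plain worker has cost $t$, and every set under comparison has at least $t$ chores. An element worker has cost $t+1<Q$ after a removal, and every $R_j$ has at least $t+1$ chores. Each $D_h$ contains a copy of a set covering her element, so it costs her at least $2Q$. Thus (S3) holds, and Lemma 4 applies.

**An EFX allocation gives a cover.** Apply Lemma 3. For a plain worker $i$, (N1) gives $|R_i|-1\le c_i(D)=d$. Hence $\sigma_i\le0$.

By (N3), the plain workers' sets lie in $Y$. There are more plain workers than special chores, so some plain worker $j$ has only fillers in $R_j$. For every element worker $i$, (N1) now gives

$$|R_i|-1\le c_i(R_j)=|R_j|\le d+1 .$$

Hence $\sigma_i\le1$.

There are exactly $k$ element workers, so (N2) forces $\sigma_i=1$ for each of them. By (N1), each has $c_i(D)\ge d+1$. Since $|D|=d$ and light chores cost $1$, the set $D\subseteq Y$ contains a chore of $Y_i$.

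The sets with a copy in $D$ therefore cover $U$, and there are at most $d\le t$ of them. ∎

## 5. A fixed number of agents: proof of Theorem 1(b)

Fix $n\ge4$. We reduce from Partition [3]. Given positive integers $a_1,\dots,a_q$ with sum $2B$, the question is whether some subfamily has sum $B$.

Put $k=1$, $w=n-2$, $t=q+1$ and $L=2B+1$. Let $E=\{e_1,\dots,e_q,e^+,e^-\}$, and let $Y_i=\emptyset$ for all workers. Their costs on $Y$ are as follows.

| | $e_j$ | $e^+$ | $e^-$ | filler |
|---|---|---|---|---|
| worker 1 | $L+a_j$ | $2L-B$ | $L$ | $L$ |
| worker 2 | $L-a_j$ | $L$ | $1$ | $L$ |
| any other worker | $1$ | $1$ | $1$ | $1$ |

All entries are positive. For $P\subseteq Y$, write $a(P)=\sum_{j:\,e_j\in P}a_j$.

**A partition gives an EFX allocation.** Suppose $\sum_{j\in I}a_j=B$. Choose the following sets:

- $D_1$ is $\{e^+\}\cup\{e_j:j\in I\}$, padded with fillers to size $t$;
- $R_1$ consists of $t+2$ fillers;
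- $R_2$ is $\{e^-\}\cup\{e_j:j\notin I\}$, padded with fillers to size $t+1$;
- every other $R_i$ consists of $t+1$ fillers.

Conditions (S1) and (S2) hold. We check (S3).

After a removal, worker 1 has cost $(t+1)L$. She values $D_1$ at $tL+(L-B)+B=(t+1)L$, and every $R_j$ at no less than $(t+1)L$.

For worker 2, $e^-$ is a cheapest chore, so after any removal her cost is at most $tL-B$. She values $D_1$ at $tL-B$, and every other worker's set at no less than $(t+1)L$.

Any other worker has cost $t$ after a removal, and all the sets have at least $t$ chores. So Lemma 4 applies.

**An EFX allocation gives a partition.** Apply Lemma 3. By (N3), all the sets $R_i$ lie in $Y$. Every worker other than 1 and 2 has $|R_i|-1\le d$, and so $\sigma_i\le0$.

Every chore of $Y$ costs worker 1 at least $L$. By (N1),

$$(|R_1|-1)L\le c_1(D)\le dL+(L-B)+a(D).$$

Therefore

$$\sigma_1L\le L-B+a(D)<2L. \tag{2}$$

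For worker 2, remove $e^-$ if it is in $R_2$, and remove any chore otherwise. By (N1),

$$(|R_2|-1)L-a(R_2)\le c_2(D)\le dL-a(D).$$

Since $R_2$ and $D$ are disjoint, $a(R_2)\le2B-a(D)$. Therefore

$$\sigma_2L\le 2B-2a(D)<L. \tag{3}$$

Thus $\sigma_1\le1$ and $\sigma_2\le0$. By (N2) the total surplus is at least $1$, so $\sigma_1=1$ and $\sigma_2=0$. Now (2) gives $a(D)\ge B$, and (3) gives $a(D)\le B$. Hence $a(D)=B$. ∎

## 6. Two types of agents: proof of Theorem 1(c)

We reduce from the following problem. The input consists of integers $k,t\ge2$ and positive integers $a_1,\dots,a_{kt}\le B$ with sum $kB$. The question is whether the numbers can be split into $k$ groups, each with exactly $t$ members and sum $B$.

For $t=3$ this includes 3-Partition, so it is strongly NP-complete [3, SP15]. For $k=2$ it is Partition with equal cardinalities, which is NP-complete [3, SP12].

Use the given $k$ and $t$, and take $w=k$ identical workers with $Y_i=\emptyset$. The frame then has $2k+1$ agents of two types. Let $E$ consist of chores $e_1,\dots,e_{kt}$ and $2k$ **tokens**. The workers' common cost function $c$ is given on $Y$ by

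$$c(\text{token})=(3t-1)B,\qquad c(e_j)=3tB+a_j,\qquad c(\text{filler})=(3t+3)B .$$

Tokens are the cheapest chores of $Y$, and fillers are the most costly. Put $C=3t(t+1)B$, the cost of $t$ fillers.

**A partition gives an EFX allocation.** Let each $D_h$ consist of $t$ fillers. Let $R_i$ consist of two tokens and the $t$ chores of the $i$-th group. After any removal, $R_i$ costs at most

$$(3t-1)B+3t^2B+B=C .$$

Each $D_h$ costs $C$, and each $R_j$ costs more than $C$. So (S1)–(S3) hold, and Lemma 4 applies.

**An EFX allocation gives a partition.** Apply Lemma 3. By (N3), all the sets $R_i$ lie in $Y$. If $\sigma_i\ge2$, then (N1) gives

$$(d+2)(3t-1)B\le c(D)\le d(3t+3)B .$$

This says $6t-2\le4d$, which is impossible because $d\le t$ and $t\ge2$. So each of the $k$ workers has $\sigma_i\le1$. By (N2), $d=t$ and $|R_i|=t+2$ for every worker. In particular, $c(D)\le C$.

Suppose some $R_i$ contains at most one token. Remove that token, or any chore if there is none. The remaining $t+1$ chores each cost more than $3tB$. Their total exceeds $C$, contradicting (N1). So every worker has at least two tokens. As there are $2k$ tokens, each has exactly two.

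Now remove one token from $R_i$. By (N1), the $t$ chores of $R_i$ that are not tokens have total cost at most

$$C-(3t-1)B=t\cdot 3tB+B .$$

A chore $e_j$ exceeds $3tB$ by $a_j$, and a filler exceeds it by $3B$. Hence $R_i$ contains no filler, and it contains $t$ chores $e_j$ whose numbers sum to at most $B$.

These $k$ disjoint groups use all $kt$ numbers, whose total is $kB$. Every group therefore has sum exactly $B$.

The frame's costs are polynomial in $k,t,B$. Taking $t=3$ gives strong NP-hardness, and taking $k=2$ gives NP-hardness with five agents. This completes the proof of Theorem 1. ∎

## 7. Consequences and limits

**Corollary 5.** *Unless P = NP, there is no fully polynomial-time approximation scheme for finding an allocation with the smallest EFX approximation factor of a given instance. This holds even with three cost values, and even with two types of agents.*

**Proof.** In the strongly hard instances above, $K=\max_i c_i(M)$ is polynomially bounded. Since costs are integers, every $(1+\frac1{2K})$-EFX allocation is EFX. Running the scheme with $\varepsilon=\frac1{2K}$ and checking its output would decide Chores-EFX on these instances. ∎

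Unless P = NP, Theorem 1(b) cannot be strengthened to strong NP-hardness. For fixed $n$, the standard dynamic program processes the chores one at a time. It records the $n^2$ numbers $c_i(A_j)$ and the cost to each agent of her cheapest chore. These numbers determine whether an allocation is EFX, and there are at most $(K+2)^{n^2+n}$ states per step.

The number of types in Theorem 1(c) is optimal, because identical agents always have an EFX allocation. Parts (a) and (b) leave the cases of two positive cost values and of three agents. In those cases it is not known whether EFX can fail at all [6, 13].

The three values in part (a) grow polynomially with the input. Our reductions do not establish hardness for a fixed set of values, or for a constant approximation gap.
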